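\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\od}{{\rm od}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title{The pentagram map: a second Poisson structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ovsienko, Schwartz and Tabachnikov proved that the pentagram map on twisted
$n$-gons is completely integrable, and conjectured that a second Poisson
structure produces its integrals by the bi-Hamiltonian recursion. We show that,
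among rational Poisson structures, the conjecture is true for even $n\ge4$ and
false for odd $n\ge5$. For even $n$ the second structure is explicit. One member
of the resulting pencil restricts to closed polygons and makes the pentagram map
a completely integrable Poisson map there. We also prove, for all $n\ge4$,
Schwartz's conjecture that the pentagram map on twisted $n$-gons has no rational
integral independent of the monodromy invariants.
\end{abstract}

\tableofcontents

\section{Introduction}

Many integrable systems, among them the Toda lattice and the Boussinesq
equation, carry two compatible Poisson brackets. As Magri observed \cite{Mag},
such a pair explains integrability: starting with a Casimir function, it
produces commuting integrals one after another. In this paper we decide when
the pentagram map admits this explanation.

The {\it pentagram map} $T$, introduced by Schwartz \cite{Sch1}, replaces a
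polygon by the one cut out by its shortest diagonals. It acts on
{\it twisted $n$-gons}, that is, on sequences $(v_i)$ in the projective plane
with $v_{i+n}=Mv_i$ for a fixed projective transformation $M$, the
{\it monodromy}. Write $\cP_n$ for the space of their projective equivalence
classes and $\cC_n\subset\cP_n$ for the closed polygons. These spaces have
dimensions $2n$ and $2n-8$. We work over $\C$, assume $n\ge4$, and put
$q=[n/2]$.

Schwartz \cite{Sch2} found $2q+2$ algebraically independent integrals of $T$,
the {\it monodromy invariants}
$$
O_1,\dots,O_q,O_n,\qquad E_1,\dots,E_q,E_n .
$$
The main theorem of Ovsienko, Schwartz and Tabachnikov \cite{OST} provides a
$T$-invariant Poisson structure $\Pi_0$ on $\cP_n$ for which these functions
commute; the proof of commutativity was corrected in \cite{OST2}. The corank of
$\Pi_0$ is $2$ for odd $n$, with Casimirs $O_n,E_n$, and $4$ for even $n$, with
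the additional Casimirs $O_q,E_q$. In \cite[\S7]{OST} the authors conjectured
that a second Poisson structure, compatible with $\Pi_0$, yields the monodromy
invariants by Magri's procedure.

Let us make this precise. For a bivector field $\Pi$ we write $\Pi\,dF$ for the
vector field $\{F,\cdot\}$. Two Poisson structures are {\it compatible} if all
their linear combinations are Poisson. A {\it Lenard chain} for $\Pi$ is a
finite sequence $F_0,F_1,\dots$ of holomorphic functions of the monodromy
invariants, possibly defined only on an open set of their values, such that
$$
\Pi_0\,dF_0=0,\qquad \Pi_0\,dF_{j+1}=\Pi\,dF_j .
$$
We say that $\Pi$ {\it generates the monodromy invariants} if some Lenard chains
with a common domain contain $2q+2$ functionally independent functions.

Our Main Theorem says that the answer depends on the parity of $n$. We use the
conventions $O_0=E_0=1$ and $E_{q+1}=0$.

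\begin{theorem}\label{main}
{\rm(i)} Let $n\ge4$ be even. There is a rational Poisson structure $\Pi_1$ on
$\cP_n$, of corank $4$, which is invariant under the pentagram map, is
compatible with $\Pi_0$, and generates the monodromy invariants. Namely,
\begin{equation}\label{lenard}
\begin{aligned}
\Pi_1\,dO_j&=\Pi_0\,dO_{j-1} &&(1\le j\le q),\\
\Pi_1\,d(O_nE_j)&=\Pi_0\,d(O_nE_{j+1}) &&(0\le j\le q),\\
\Pi_1\,d(O_n^2E_n)&=0 .
\end{aligned}
\end{equation}

{\rm(ii)} Let $n\ge5$ be odd. No rational Poisson structure on $\cP_n$ generates
the monodromy invariants, even if one asks for neither invariance nor
compatibility.
\end{theorem}

The chains in (i) are $(O_q,\dots,O_1)$, $(O_n,O_nE_1,\dots,O_nE_q)$ and $(E_n)$.
The structure $\Pi_1$ is given by formula (\ref{second}) below. It is defined
over $\mathbb Q$, so it also makes sense for real polygons.

The second structure has a consequence for closed polygons. Integrability on
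$\cC_n$ was proved in \cite{OST2} and \cite{Sol}. However, $\Pi_0$ does not
restrict to $\cC_n$, and, as \cite[\S1.2]{OST2} emphasizes, the proof there gives
no Poisson structure on this space. For even $n$ our pencil contains one.

\begin{theorem}\label{closed}
Let $n\ge8$ be even. Then $\Pi_1-\Pi_0$ restricts to a $T$-invariant rational
Poisson structure of corank $2$ on $\cC_n$. The monodromy invariants commute for
this structure, and their generic level sets in $\cC_n$ are Lagrangian in its
symplectic leaves.
\end{theorem}

Schwartz conjectured in \cite[\S1.2]{Sch2} that his list of integrals on twisted
polygons is complete. We prove this on the way to Theorem \ref{main}(ii). Let $K$
be the field generated over $\C$ by the monodromy invariants.

\begin{theorem}\label{complete}
For every $n\ge4$, a rational function on $\cP_n$ that is invariant under some
iterate of $T$ is algebraic over $K$. The field of $T$-invariant rational
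functions is $K$ for odd $n$, and $K\bigl(\sqrt{O_q^2-4O_n}\,\bigr)$ for even $n$.
\end{theorem}

Let us compare these results with earlier work. Soloviev \cite{Sol} identified
the invariant tori with Jacobians of spectral curves. Weinreich \cite{Wei}
completed this description and extended it to all characteristics other than
$2$. We rely on their theorem. The bracket $\Pi_0$, or its quotient by a
symmetry, has been rederived from cluster algebras \cite{Gli,GSTV}, from
Poisson--Lie groups \cite{FM,Izo}, and from the Krichever--Phong formula
\cite{Sol}. To our knowledge, both conjectures above have remained open.

Several of our tools are borrowed. The Lax operator, and the description of $T$
as its refactorization, are due to Izosimov \cite{Izo}. Our observation is that,
for even $n$, the square of this operator is the Lax operator of a two-component
Merola--Ragnisco--Tu lattice \cite{MRT}, a constrained discrete KP system. The
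canonical brackets and the Darboux transformations of such systems are known,
see \cite{KMW,MCCH}, and so is the linear bracket on difference operators
\cite{Kup}. For odd $n$ we combine a version of the cubic condition of Donagi and
Markman \cite{DM} with Donagi's symmetrizer method \cite{Don} and Batyrev's
Jacobian ring \cite{Bat}.

The paper is arranged as follows. In \S2 we construct $\Pi_1$ and prove
Theorem \ref{main}(i). In \S3 we apply it to closed polygons. In \S4 we deduce
Theorem \ref{complete} and Theorem \ref{main}(ii) from one algebraic statement
about the spectral curves, which is proved in \S5. Some questions are collected
in \S6.

\section{Proof of the Main Theorem: even $n$}

\subsection{Coordinates and invariants}

In this section and the next, we recall known facts, and $n$ has either parity.
The corner invariants $x_i,y_i$, $i\in\Z/n$, are birational coordinates on
$\cP_n$. By \cite[\S2]{OST},
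\begin{equation}\label{map}
T^*x_i=x_i\,\frac{1-x_{i-1}y_{i-1}}{1-x_{i+1}y_{i+1}},\qquad
T^*y_i=y_{i+1}\,\frac{1-x_{i+2}y_{i+2}}{1-x_iy_i},
\end{equation}
and the only nonzero $\Pi_0$-brackets of the coordinates are
\begin{equation}\label{first}
\{x_i,x_{i\pm1}\}_0=\mp x_ix_{i\pm1},\qquad
\{y_i,y_{i\pm1}\}_0=\pm y_iy_{i\pm1}.
\end{equation}

Put $O_n=\prod x_i$, $E_n=\prod y_i$, and
$$
p_i=x_{i-1}y_{i-1}x_i .
$$
Tile the cycle $\Z/n$ by arcs of lengths $1,2,3$, and give an arc ending at $i$
the weight $1$, $-tx_i$, $tp_i$ respectively. The sum over all tilings of the
product of the weights is $O(t)=\sum_{j=0}^qO_jt^j$. The weights $1$, $-ty_i$,
$ty_{i-1}x_iy_i$ give $E(t)=\sum_{j=0}^qE_jt^j$ in the same way. This restates the
definition by admissible monomials in \cite{Sch2,OST}.

The monodromy of the recurrence
\begin{equation}\label{rec}
V_{i+1}=V_i-tx_iV_{i-1}+tp_iV_{i-2}
\end{equation}
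has characteristic polynomial
\begin{equation}\label{chi}
\chi(t,k)=k^3-O(t)\,k^2+t^nO_nE(t^{-1})\,k-t^nO_n^2E_n ,
\end{equation}
cf.\ \cite{Sch2}. Indeed, its determinant is $\prod tp_i$ and its trace is the
tiling sum $O(t)$. Solving (\ref{rec}) for $V_{i-2}$, one finds in the same way
that the trace of its inverse is $E(t^{-1})/(O_nE_n)$.

For even $n$, let $x_\ev,x_\od,y_\ev,y_\od$ be the products of the $x_i$ or the
$y_i$ over the even or the odd residues. Then $O_q=(-1)^q(x_\ev+x_\od)$, and
similarly for $E_q$. By (\ref{map}), $T$ fixes $x_\ev$ and $x_\od$, and
interchanges $y_\ev$ and $y_\od$. We put $\widetilde K=K(x_\ev,y_\ev)$ for even
$n$, and $\widetilde K=K$ for odd $n$.

\subsection{The spectral curve}\label{spectral}

Let $u=t^n/k^2$, and let $\Delta$ be the parallelogram in the exponent lattice of
$(t,k)$ with vertices $1,u,k,uk$. Let $\cB$ be the affine space of Laurent
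polynomials supported in $\Delta$ in which the monomials $1$ and $k$ have
coefficients $1$ and $-1$. It has dimension $2q+2$. The formula $f=-\chi/k^2$
defines a dominant map $\cP_n\to\cB$, which identifies $\C(\cB)$ with $K$. For
generic $f$ the curve $f=0$ is reduced and irreducible, and its smooth model
$\Gamma_f$ has genus
$$
g=n-1\ \text{ for odd } n,\qquad g=n-2\ \text{ for even } n .
$$

\begin{proposition}[{\cite[Theorems A, B]{Sol}, \cite[Theorem 1.4 and \S7]{Wei}}]
\label{SW}
There are a variety $\widetilde\cB$ with function field $\widetilde K$, covering
a Zariski open subset of $\cB$, and a smooth proper family
$\cA\to\widetilde\cB$ whose fiber over $f$ is a component of the Picard variety
of $\Gamma_f$, such that $\cP_n$ is birational to $\cA$ over $\widetilde\cB$. On
$\cA$, the map $T$ for odd $n$, and the map $T^2$ for even $n$, is the translation
by a section of the family of Jacobians.
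\end{proposition}

The cited papers normalize $t$ and $k$ differently. For even $n$ they describe
$\widetilde\cB$ by ordering two points of $\Gamma_f$ over $t=\infty$ and two over
$t=0$. By (\ref{chi}), $k/(-t)^q$ takes the values $x_\ev,x_\od$ at the first pair
and $O_ny_\ev,O_ny_\od$ at the second. This gives the field $\widetilde K$.

\subsection{The Lax operator}

From here to the end of \S3, $n=2q$ is even. In this section we encode a polygon
by a difference operator.

Consider matrices $N=(N_{ij})_{i,j\in\Z}$ with $N_{i+n,j+n}=N_{ij}$ and
$N_{ij}=0$ for large $j-i$. We call $j-i$ the {\it degree} of an entry, and write
$N_+$ for the part of $N$ of degree $\ge0$. These matrices form an algebra, and
$\Tr N=\sum_{i=1}^nN_{ii}$ vanishes on commutators. Let $D$ be the shift,
$(DV)_i=V_{i+1}$, and let
$$
A=1+pD^{-2},\qquad B=D+xD^{-1},\qquad \Lambda=A^{-1}B .
$$
Mark by a star the quantities attached to the image of the polygon under $T$.
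By (\ref{map}) we have $p^*_{i+1}=x_i^*x_{i+1}y_{i+1}$, and therefore
$$
x_i^*+p_i=x_i+p_{i+1}^*,\qquad p_ix^*_{i-2}=x_ip^*_{i-1}.
$$
This says that $AB^*=BA^*$, which is the refactorization of \cite{Izo}.
Equivalently,
\begin{equation}\label{refac}
\Lambda\circ T^{-1}=BA^{-1}=A\Lambda A^{-1}.
\end{equation}

All entries of $\Lambda$ have odd degree, so $\Lambda^2$ preserves the parity of
the indices. We define
$$
L=\Lambda^2\big|_{2\Z},\qquad
H_m=\frac1{2m}\Tr\Lambda^{2m}=\frac1m\Tr L^m\quad(m\ge1).
$$
For a matrix indexed by $2\Z$, the trace is the sum over $i=2,4,\dots,n$. The two
expressions for $H_m$ agree because the even and odd blocks of $\Lambda^{2m}$
differ by a cyclic permutation of factors.

A sequence has {\it multiplier} $\zeta$ if $V_{i+n}=\zeta V_i$. Let $N(\zeta)$ be
the finite matrix by which $N$ acts on such sequences. Then $\Tr N$ is the
constant term of $\tr N(\zeta)$, expanded at $\zeta=\infty$. The solutions of
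$AV=0$ on the even and on the odd integers have the multipliers
$$
w_1=(-1)^qO_ny_\od,\qquad w_2=(-1)^qO_ny_\ev .
$$

\begin{lemma}\label{immersion}
The map $(x,y)\mapsto L$ is an immersion at every point where all $x_i,y_i$ are
nonzero and the four numbers $x_\ev$, $x_\od$, $O_ny_\ev$, $O_ny_\od$ are distinct.
\end{lemma}

\begin{proof}
Write $L=A_0^{-1}B_0A_1^{-1}B_1$, where the subscript $0$ or $1$ selects the even
or the odd rows. Each of the $q\times q$ matrices $A_0(\zeta)$, $A_1(\zeta)$,
$B_0(\zeta)$, $B_1(\zeta)$ is singular at exactly one $\zeta\in\C^*$, namely at
$w_1$, $w_2$, $(-1)^qx_\ev$, $(-1)^qx_\od$. These values are distinct, and the
corresponding left and right null vectors have no zero entries.

Suppose that $\delta L=0$ for some tangent vector. Apply the rational matrix
$\delta L(\zeta)$ to the null vector $V$ of $B_1$. The other three factors are
invertible there, so $(\delta B_1)V=0$. Since $\delta B_1$ has a single diagonal,
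it vanishes. Hence $\delta(A_1B_0^{-1}A_0)=0$, and the null vector of $A_0$ gives
$\delta A_0=0$ in the same way. Now $\delta B_0=B_0A_1^{-1}\delta A_1$. The left
null vector of $B_0$ gives $\delta B_0=0$, and then $\delta A_1=0$. Thus
$\delta x=\delta p=0$, and so $\delta y=0$.
\end{proof}

\subsection{The second Poisson bracket}

In this section we find canonical coordinates for $L$.

Let $W$ be the space of collections $(\alpha^s,\beta^s,w_s)_{s=1,2}$, where
$w_s\in\C^*$, and $\alpha^s,\beta^s$ are sequences on $2\Z$ with multipliers
$w_s$ and $w_s^{-1}$. Thus $\dim W=2n+2$. On each level set of $(w_1,w_2)$
consider the $1$-form
$$
\theta=\sum_{i=2,4,\dots,n}
\bigl(\beta^1_i\,d\alpha^1_i+\beta^2_i\,d\alpha^2_i\bigr).
$$
The symplectic forms $d\theta$ define a Poisson structure on $W$. Explicitly,
$w_1,w_2$ are Casimirs, and $\{\beta^s_i,\alpha^s_i\}=1$ are the only nonzero
brackets of the coordinates in a period. The torus $(\C^*)^2$ acts by
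$(\alpha^s,\beta^s)\mapsto(c_s\alpha^s,c_s^{-1}\beta^s)$. This action is
Hamiltonian and generically free. Hence the rational quotient $Z=W/(\C^*)^2$ is a
Poisson variety of dimension $2n$ and corank $4$.

For sequences $\alpha,\beta$ on $2\Z$, let $\langle\alpha,\beta\rangle$ be the
lower triangular matrix with entries $\alpha_i\beta_j$ for $j\le i$. To a point of
$W$ we attach the torus-invariant matrix
\begin{equation}\label{rank2}
D^2+\langle\alpha^1,\beta^1\rangle+\langle\alpha^2,\beta^2\rangle .
\end{equation}

\begin{lemma}
There is a rational map $\Phi:\cP_n\dashrightarrow Z$ which turns (\ref{rank2})
into $L$. At a generic point, $\Phi$ is a local isomorphism.
\end{lemma}

\begin{proof}
Choose a nowhere zero sequence $a$ on $\Z$ with $a_i=-p_ia_{i-2}$, and put
$b_j=(x_{j+1}-p_{j+1})/a_{j+1}$. We have $(A^{-1})_{il}=a_i/a_l$ when $i-l$ is even
and nonnegative. Therefore the nonzero entries of $\Lambda$ are
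$$
\Lambda_{i,i+1}=1,\qquad \Lambda_{ij}=a_ib_j\quad(i-j\ \text{odd and positive}).
$$
The multipliers of $a$ on the even and the odd integers are $w_1,w_2$, and those
of $b$ are $w_2^{-1},w_1^{-1}$. Generically $w_1\ne w_2$, so the equation
$$
z_{i+1}-z_{i-1}=a_ib_i
$$
has a unique solution with multiplier $w_2/w_1$ on the even integers and
$w_1/w_2$ on the odd ones. For even $j\le i$ we get
$$
L_{ij}=\sum_l\Lambda_{il}\Lambda_{lj}=a_{i+1}b_j+a_ib_{j-1}+a_i(z_i-z_j)b_j .
$$
Also $L_{i,i+2}=1$. Thus $L$ equals (\ref{rank2}) with
\begin{equation}\label{Phi}
\alpha^1_i=a_i,\quad \beta^1_i=b_{i-1}-z_ib_i,\qquad
\alpha^2_i=a_{i+1}+z_ia_i,\quad \beta^2_i=b_i .
\end{equation}
These sequences have the required multipliers, and another choice of $a$ changes
them by the torus action. This defines $\Phi$. The last claim follows from
Lemma \ref{immersion}, because $\dim\cP_n=\dim Z$.
\end{proof}

We define $\Pi_1$ to be the pull-back by $\Phi$ of the Poisson structure of $Z$.
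It is a rational Poisson structure of corank $4$.

Let $F$ be a polynomial in the entries $L_{ij}$, $j\le i$. Define the periodic
upper triangular matrix $Y=\nabla F$ by $\delta F=\Tr(Y\delta L)$. On $W$, the
Hamiltonian flow of $F$ is
$$
\dot\alpha^s=\partial F/\partial\beta^s=Y\alpha^s,\qquad
\dot\beta^s=-\partial F/\partial\alpha^s=-Y^{\top}\beta^s .
$$
Since $Y$ is upper triangular, this gives
\begin{equation}\label{flow1}
\dot L_{ij}=[\nabla F,L]_{ij}\qquad(j\le i).
\end{equation}
Hence, for two such polynomials,
\begin{equation}\label{second}
\{F,G\}_1=\Tr\bigl(L\,[\nabla G,\nabla F]\bigr).
\end{equation}
The entries of $L$ are polynomials in $x,y$. At the points described in
Lemma \ref{immersion}, they include a system of local coordinates. We obtain the
following statement.

\begin{corollary}\label{regular}
Formula (\ref{second}) determines $\Pi_1$, and $\Pi_1$ is regular at all the
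points described in Lemma \ref{immersion}.
\end{corollary}

\subsection{Symmetries of the bracket}

In this section we find how $\Pi_1$ behaves under the pentagram map and under
relabelling of the vertices.

\begin{lemma}\label{inv}
The pentagram map preserves $\Pi_1$.
\end{lemma}

\begin{proof}
All indices in this proof are even. By (\ref{refac}), $L\circ T^{-1}=ALA^{-1}$,
where $A=1+pD^{-2}$ and $p_i=-\alpha^1_i/\alpha^1_{i-2}$. These formulas make sense
on $W$. In view of (\ref{second}), it is enough to find a rational Poisson self-map
of $W$ which takes the matrix (\ref{rank2}) to its conjugate by $A$.

We have $A\alpha^1=0$. The kernel of $A^\top$ is spanned by $1/\alpha^1$, which
has multiplier $w_1^{-1}\ne w_2^{-1}$. So there is a unique $\tilde\beta^2$ with
multiplier $w_2^{-1}$ such that $A^\top\tilde\beta^2=\beta^2$. Keep $w_1,w_2$ and
put
$$
\tilde\alpha^2=A\alpha^2,\qquad \tilde\alpha^1_i=c_i\alpha^1_i,\qquad
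\tilde\beta^1_i=1/\alpha^1_i,
$$
where
$$
r_i=p_i\,\alpha^2_{i-2}\,\tilde\beta^2_i,\qquad
c_i=\alpha^1_i\beta^1_i+p_i-p_{i+2}+r_{i+2}-r_i .
$$
Let $\tilde L$ be the resulting matrix (\ref{rank2}).

Below the diagonal, $A\langle\alpha,\beta\rangle$ has the entries
$(A\alpha)_i\beta_j$, and $\langle\alpha,\beta\rangle A$ has the entries
$\alpha_i(A^\top\beta)_j$. Both have the diagonal $\alpha_i\beta_i$. Hence $AL$ and
$\tilde LA$ both equal $D^2$ above the diagonal, and both have the entries
$\tilde\alpha^2_i\beta^2_j$ below it. Their diagonals are
$$
p_i+\alpha^1_i\beta^1_i+\alpha^2_i\beta^2_i
\qquad\text{and}\qquad
p_{i+2}+c_i+\tilde\alpha^2_i\tilde\beta^2_i .
$$
These agree because
$\alpha^2_i\beta^2_i-\tilde\alpha^2_i\tilde\beta^2_i=r_{i+2}-r_i$. Thus
$\tilde L=ALA^{-1}$.

Now fix $w_1,w_2$. Summing over a period, we have
$$
\tilde\theta=\sum\bigl(dc_i+c_i\,d\log\alpha^1_i+\beta^2_i\,d\alpha^2_i
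+r_i\,d\log p_i\bigr).
$$
Since $d\log p_i=d\log\alpha^1_i-d\log\alpha^1_{i-2}$, summation by parts gives
$$
\sum r_i\,d\log p_i=\sum(r_i-r_{i+2})\,d\log\alpha^1_i,\qquad
\sum(p_i-p_{i+2})\,d\log\alpha^1_i=\sum dp_i .
$$
Therefore $\tilde\theta=\theta+d\sum(c_i+p_i)$, and the map is Poisson.
\end{proof}

Let $\sigma$ be the cyclic shift $(x_i,y_i)\mapsto(x_{i+1},y_{i+1})$, and let $\tau$
be the reflection $(x_i,y_i)\mapsto(x_{1-i},y_{-i})$ considered in \cite{OST}. Both
permute the tilings that define $O(t)$ and $E(t)$, and so fix $K$. By
(\ref{first}), $\sigma$ preserves $\Pi_0$ and $\tau$ changes its sign.

\begin{lemma}\label{dihedral}
The shift $\sigma$ preserves $\Pi_1$, and the reflection $\tau$ changes its sign.
\end{lemma}

\begin{proof}
By (\ref{Phi}), the pairs $(a,b)$ serve as local coordinates on $W$, and
$$
\theta=\sum_{i=1}^nb_i\,da_{i+1}+\sum_{i\ {\rm even}}(z_{i+1}-z_{i-1})\,dz_i .
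$$
The map $\sigma$ lifts to the shift of $a,b,z$. This lift interchanges $w_1$ and
$w_2$, preserves the first sum, and replaces the second by the same sum over odd
$i$. The even and odd sums differ by the differential of
$\sum_{i\ {\rm even}}z_i(z_{i+1}-z_{i-1})$. So $d\theta$ is preserved.

The anti-automorphism $(N^\dagger)_{ij}=N_{-j,-i}$ preserves degrees, traces and
the parity of indices. Hence $L\mapsto L^\dagger$ changes the sign of
(\ref{second}). We have $A\circ\tau=A^\dagger$ and $B\circ\tau=B^\dagger$, so that
$\Lambda\circ\tau=(BA^{-1})^\dagger$. By (\ref{refac}),
$L\circ\tau\circ T=L^\dagger$. The second claim now follows from Lemma \ref{inv}.
\end{proof}

\subsection{The Lenard relations}

In this section we prove (\ref{lenard}). We start with the functions $H_m$.

\begin{lemma}\label{lax}
One has $\Pi_1\,dH_1=0$, and $\Pi_1\,dH_{m+1}=\Pi_0\,dH_m$ for $m\ge1$.
\end{lemma}

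\begin{proof}
We have $\nabla H_{m+1}=(L^m)_+$, and $[(L^m)_+,L]=[L,L^m-(L^m)_+]$ has degree
$\le0$. By (\ref{flow1}), the field $\Pi_1\,dH_{m+1}$ is
$\dot L=[(L^m)_+,L]$. It vanishes for $m=0$. By Lemma \ref{immersion}, it remains
to show that $\Pi_0\,dH_m$ moves $L$ in the same way.

Put $h=\Lambda^{2m}$ and $\tilde h=(BA^{-1})^{2m}$, so that $\tilde hA=Ah$ and
$\tilde hB=Bh$. Consider
$$
\dot A=\tilde h_+A-Ah_+,\qquad \dot B=\tilde h_+B-Bh_+ .
$$
These expressions do not change if $h_+,\tilde h_+$ are replaced by
$h_+-h,\ \tilde h_+-\tilde h$, which have degree $\le-2$. So $\dot A$ has pure
degree $-2$ and $\dot B$ has pure degree $-1$, and they define a vector field on
$\cP_n$. It satisfies $\dot\Lambda=[h_+,\Lambda]$, hence $\dot L=[(L^m)_+,L]$.
Writing $h_i,\tilde h_i$ for the diagonal entries, we have
$$
\dot x_i/x_i=\tilde h_i-h_{i-1},\qquad \dot p_i/p_i=\tilde h_i-h_{i-2},\qquad
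\dot y_i/y_i=h_i-\tilde h_i .
$$

Let us identify this field. With $Q=\Lambda^{2m-1}A^{-1}$ and $N=hA^{-1}$, we have
$\delta H_m=\Tr(Q\,\delta B)-\Tr(N\,\delta A)$. Thus
$$
dH_m=\sum\bigl(\xi_i\,d\log x_i+\pi_i\,d\log p_i\bigr),\qquad
\xi_i=x_iQ_{i-1,i},\quad \pi_i=-p_iN_{i-2,i}.
$$
The diagonals of $h=QB=NA$ and $\tilde h=BQ=AN$ read
$$
h_i=Q_{i,i-1}+\xi_{i+1}=N_{ii}-\pi_{i+2},\qquad
\tilde h_i=Q_{i+1,i}+\xi_i=N_{ii}-\pi_i .
$$
So $h_i-\tilde h_{i-1}=\xi_{i+1}-\xi_{i-1}$ and $\tilde h_i-h_i=\pi_{i+2}-\pi_i$. In
the coordinates $(x,y)$, the derivatives of $H_m$ with respect to $\log x_i$ and
$\log y_i$ are $\xi_i'=\xi_i+\pi_i+\pi_{i+1}$ and $\eta_i=\pi_{i+1}$. We conclude
that
$$
\dot x_i/x_i=\xi'_{i+1}-\xi'_{i-1},\qquad \dot y_i/y_i=\eta_{i-1}-\eta_{i+1}.
$$
By (\ref{first}), this is the field $\Pi_0\,dH_m$.
\end{proof}

Let $k_1(t)=1+O_1t+\cdots$ be the root of $\chi$ that equals $1$ at $t=0$.

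\begin{lemma}\label{gen}
One has $\sum_{m\ge1}H_mt^m=-\log k_1(t)$.
\end{lemma}

\begin{proof}
Put $t=\lambda^{-2}$. The substitution $U_i=\lambda^iV_i$ turns (\ref{rec}) into
$BU=\lambda AU$. The determinant of $\lambda A(\zeta)-B(\zeta)$ involves only the
powers $\zeta^{-2},\dots,\zeta$, and its top term is $-\zeta$. So it equals
$-\zeta^{-2}\prod_{j=1}^3(\zeta-\zeta_j)$, where $\zeta_j=\lambda^nk_j$ and the
$k_j$ are the roots of $\chi$. As $\lambda\to\infty$, we have $\zeta_1\to\infty$,
while $\zeta_2,\zeta_3$ tend to $w_1,w_2$. Dividing by $\det\lambda A(\zeta)$ gives
$$
\det\bigl(1-\lambda^{-1}\Lambda(\zeta)\bigr)
=k_1\Bigl(1-\frac{\zeta}{\zeta_1}\Bigr)
\frac{(1-\zeta_2/\zeta)(1-\zeta_3/\zeta)}{(1-w_1/\zeta)(1-w_2/\zeta)} .
$$
Fix a large circle $|\zeta|={\rm const}$, take $\lambda$ large, and average the
logarithm over the circle. The right side gives $\log k_1$. The left side gives
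$-\sum_{j\ge1}\lambda^{-j}\Tr\Lambda^j/j$, in which the odd terms vanish.
\end{proof}

The two lemmas show that $(\Pi_1-t\Pi_0)\,dk_1(t)=0$. Differentiating
$\chi(t,k_1(t))=0$, we see that $(\Pi_1-t\Pi_0)\,d\chi(t,k)$ vanishes at $k=k_1(t)$;
here $d$ acts on the coefficients of $\chi$. The components of this vector field
are polynomials in $k$ of degree at most $2$ over $\C(x,y)(t)$. The generic
spectral curve is irreducible, so $k_1$ has degree $3$ over this field. Hence
\begin{equation}\label{pencil}
(\Pi_1-t\Pi_0)\,d\chi(t,k)=0\qquad\text{for all } t,k .
\end{equation}
Comparing coefficients gives (\ref{lenard}).

\subsection{The end of the proof}

It remains to prove compatibility, that is, the vanishing of the trivector field
$$
\Theta(dF,dG,dH)=\sum_{\rm cyclic}
\bigl(\{F,\{G,H\}_0\}_1+\{F,\{G,H\}_1\}_0\bigr).
$$
In terms of Lie derivatives,
$$
\Theta(dF,\cdot,\cdot)={\rm Lie}_{\Pi_1dF}\,\Pi_0+{\rm Lie}_{\Pi_0dF}\,\Pi_1 .
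$$
Let $F$ be a coefficient of $\chi$. By (\ref{pencil}), the field $\Pi_1dF$ is
Hamiltonian for $\Pi_0$, and $\Pi_0dF$ is Hamiltonian for $\Pi_1$. So
$\Theta(dF,\cdot,\cdot)=0$, and $\Theta$ is tangent to the level sets of the
monodromy invariants.

The fields $\Pi_0\,dO_j$ and $\Pi_0\,d(O_nE_j)$, $1\le j<q$, form a basis
$X_1,\dots,X_g$ of the tangent space to a level set at a generic point. Write
$$
\Theta=\sum_{i<j<l}c_{ijl}\,X_i\wedge X_j\wedge X_l .
$$
The $X_i$ commute and preserve both $\Pi_0$ and $\Pi_1$. Hence they annihilate the
rational functions $c_{ijl}$. The fibers in Proposition \ref{SW} are irreducible,
so $c_{ijl}\in\widetilde K$.

Consider $\rho=\sigma\circ\tau\circ T$. The map $T$ interchanges $y_\ev$ and
$y_\od$, the map $\tau$ interchanges $x_\ev$ and $x_\od$, and $\sigma$ interchanges
both pairs. So $\rho$ fixes $\widetilde K$. By Lemmas \ref{inv} and \ref{dihedral},
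$\rho$ changes the signs of both $\Pi_0$ and $\Pi_1$, and therefore preserves
$\Theta$. On the other hand, it fixes each $c_{ijl}$ and changes the sign of each
$X_i$, so it takes $\Theta$ to $-\Theta$. Hence $\Theta=0$, and
Theorem \ref{main}(i) is proved.

\section{Closed polygons}

In this chapter $n\ge8$ is even and $\Pi=\Pi_1-\Pi_0$. By Theorem \ref{main}(i),
$\Pi$ is a $T$-invariant Poisson structure on $\cP_n$.

\subsection{Restriction of the bracket}

We first check that $\cC_n$ is not contained in the polar set of $\Pi$.

\begin{lemma}
A generic closed $n$-gon satisfies the conditions of Lemma \ref{immersion}.
\end{lemma}

\begin{proof}
The variety $\cC_n$ is irreducible, so we may check the conditions one at a time.
For the regular $n$-gon, all the $x_i,y_i$ equal
$(1+2\cos\frac{2\pi}n)^{-1}\in(0,1)$. This leaves only the conditions
$x_\ev\ne x_\od$ and $y_\ev\ne y_\od$.

By its definition \cite[\S2.1]{OST}, $x_i$ is the cross-ratio of the lines joining
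$v_{i+1}$ to $v_{i-2},v_{i-1},v_i,v_{i+2}$. In terms of determinants of homogeneous
coordinates,
$$
x_i=\frac{|v_{i-2}\,v_{i-1}\,v_{i+1}|\;|v_i\,v_{i+1}\,v_{i+2}|}
{|v_{i-2}\,v_i\,v_{i+1}|\;|v_{i-1}\,v_{i+1}\,v_{i+2}|}.
$$
The irreducible polynomial $|v_0\,v_1\,v_3|$ occurs once in $x_2$ and in no other
$x_i$. So $x_\ev/x_\od$ is not constant on $\cC_n$. Reversing the orientation of
the polygon gives the same for $y_\ev/y_\od$.
\end{proof}

By Corollary \ref{regular}, $\Pi$ is regular at a generic point of $\cC_n$. The
next argument is a variant of the tangency argument in \cite[\S3.1]{OST2}.

\begin{lemma}
Near a generic point, $\cC_n$ is a Poisson submanifold for $\Pi$.
\end{lemma}

\begin{proof}
By \cite[\S1.1]{Sch2}, the monodromy $M$ of a polygon satisfies
$$
\frac{(\tr M)^3}{\det M}=\frac{(O_0+O_1+\dots+O_q)^3}{O_n^2E_n}.
$$
By (\ref{pencil}) with $t=1$, this function is a Casimir of $\Pi$. Every local
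Hamiltonian flow therefore preserves its critical set. Fixing four consecutive
vertices identifies $\cP_n$ locally with $\cC_n\times{\rm SL}_3$, the second factor
being $M$. Near the identity, the only critical point of $(\tr M)^3$ on
${\rm SL}_3$ is the identity. So the critical set coincides locally with $\cC_n$.
\end{proof}

\subsection{Proof of Theorem \ref{closed}}

The restriction of $\Pi$ to $\cC_n$ is a rational Poisson structure. It is
$T$-invariant, because $T$ is birational on $\cC_n$ and preserves $\Pi$.

We use the following facts, proved in \cite[Theorem 1 and \S3]{OST2}. The generic
level sets of the monodromy invariants in $\cC_n$ have dimension $n-5$, and at a
generic point the tangent space $V$ to such a level set is spanned by the fields
$\Pi_0\,dF$, where $F$ runs over the monodromy invariants. By (\ref{lenard}),
$$
\Pi\,dO_j=\Pi_0\,d(O_{j-1}-O_j),\qquad
\Pi\,d(O_nE_j)=\Pi_0\,d(O_nE_{j+1}-O_nE_j),
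$$
and $\Pi\,d(O_n^2E_n)=0$. Since $O_0$ and $O_nE_0$ are Casimirs of $\Pi_0$, the
fields $\Pi\,dF$ also span $V$. In particular, the monodromy invariants commute.

The restricted differentials $dF$ span the annihilator $V^\perp\subset T^*\cC_n$,
which has dimension $n-3$. The image of $\Pi|_{\cC_n}$ contains $V$, so by skew
symmetry its kernel lies in $V^\perp$. It is thus the kernel of the surjection
$V^\perp\to V$, and has dimension $2$. The symplectic leaves have dimension
$2(n-5)$, and $V=\Pi(V^\perp)$ is Lagrangian in them. This proves
Theorem \ref{closed}.

\section{Completeness of the integrals, and odd $n$}

In this chapter we study how the spectral curve varies with the monodromy
invariants. We use the notation of \S\ref{spectral}. Until \S\ref{poles}, $n$ has
either parity.

\subsection{The Jacobian ring}

Let $\cL_m$ be the space of Laurent polynomials supported in $m\Delta$, and let
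$I\subset\cL_1$ be spanned by the interior monomials of $\Delta$. Then $\dim I=g$.
Call $f\in\cB$ {\it regular} if, for every face of $\Delta$ including $\Delta$
itself, the part of $f$ supported on that face has no common zero with its partial
derivatives in $(\C^*)^2$. This is a Zariski open condition. Put
$$
J={\rm span}\,(f,\ t\partial_tf,\ k\partial_kf),\qquad
R^1=\cL_1/J,\qquad R^2=\cL_2/J\cL_1 .
$$
For $d\in R^1$, let $\mu_d:I\to R^2$ be multiplication by $d$. We need the
following case of Batyrev's description of the Hodge structure of toric
hypersurfaces.

\begin{proposition}[\cite{Bat}]\label{Bat}
For regular $f$ there are isomorphisms $H^{1,0}(\Gamma_f)\cong I$ and
$H^1(\Gamma_f,\C)/H^{1,0}\cong R^2$. Under them, the map $H^{1,0}\to H^1/H^{1,0}$
induced by the Gauss--Manin derivative in a direction $d\in\cL_1$ is $\mu_d$, up
to a nonzero constant.
\end{proposition}

The tangent space $T_f\cB$ consists of the elements of $\cL_1$ not involving the
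monomials $1$ and $k$. It contains $S=t\partial_tf$ and is complementary to the
span of $f$ and $k\partial_kf$. Hence
\begin{equation}\label{tangent}
R^1=T_f\cB/\C S .
\end{equation}
The vector field $S$ on $\cB$ comes from the scaling symmetry
$(x,y)\mapsto(cx,c^{-1}y)$ of the pentagram map.

A linear map $\nu:I\to R^1$ is a {\it symmetrizer} if
$\nu(\omega)\,\omega'=\nu(\omega')\,\omega$ in $R^2$ for all
$\omega,\omega'\in I$. The natural map $I\to R^1$ is an example. The following
proposition is proved in \S\ref{calc}.

\begin{proposition}\label{key}
For generic $f\in\cB$ the following hold.
\begin{itemize}
\item[\rm(a)] The map $\mu_1$ is invertible, and the operators
$\mu_1^{-1}\mu_d$, $d\in R^1$, generate the algebra ${\rm End}(I)$.
\item[\rm(b)] If $n\ge5$ is odd, then $d\mapsto\mu_d$ is injective, and the space
of symmetrizers has dimension at most one.
\end{itemize}
\end{proposition}

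\subsection{Proof of Theorem \ref{complete}}

In this section we show that the orbits fill the invariant tori. We write $T'$
for the translation in Proposition \ref{SW}, that is, for $T$ or $T^2$.

\begin{lemma}\label{dense}
In the geometric generic fiber of $\cA\to\widetilde\cB$, every orbit of every
iterate of $T'$ is Zariski dense.
\end{lemma}

\begin{proof}
We first show that the geometric generic Jacobian is simple. A nonzero proper
abelian subvariety would spread out over a finite cover of a Zariski open subset of
$\cB$. Over a small ball, it would give a nonzero proper flat Hodge substructure of
$H^1(\Gamma_f)$. Its graded pieces $I'\subset I$ and $R'\subset R^2$ have the same
dimension. By Proposition \ref{Bat} and (\ref{tangent}), $\mu_d(I')\subset R'$ for
all $d\in R^1$. Then $\mu_1(I')=R'$, and $I'$ is invariant under all the
$\mu_1^{-1}\mu_d$. This contradicts Proposition \ref{key}(a).

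Next, $T$ has infinite order. A point with $x_i=x$ and $y_i=y$ for all $i$ is fixed
by $T$. Put $\varepsilon=e^{2\pi\sqrt{-1}/n}$. By (\ref{map}), the differential of
$T$ at this point preserves the plane of variations in which $\delta x_i$ and
$\delta y_i$ are proportional to $\varepsilon^i$. Its trace on this plane is
$$
1+\varepsilon+\frac{xy}{1-xy}\,(\varepsilon-\varepsilon^{-1})(1-\varepsilon).
$$
This is unbounded as $xy\to1$, which is impossible for a map of finite order.

So an iterate of $T'$ is the translation by a non-torsion point. The Zariski
closure of the multiples of this point is a subgroup of positive dimension. By
simplicity, it is the whole Jacobian.
\end{proof}

By the lemma, a rational function invariant under an iterate of $T$ is constant on
the geometric generic fiber. It therefore belongs to $\widetilde K$. For odd $n$
this finishes the proof. For even $n$, the map $T$ fixes $K(x_\ev)$ and acts
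nontrivially on its quadratic extension $\widetilde K$. So the field of invariants
is $K(x_\ev)$, and it remains to note that $(x_\ev-x_\od)^2=O_q^2-4O_n$.
Theorem \ref{complete} is proved.

\subsection{Poles of Poisson structures}\label{poles}

For the rest of this chapter, $n\ge5$ is odd. We transport rational bivector fields
from $\cP_n$ to $\cA$. Call such a field {\it tame} if it is regular over a nonempty
Zariski open subset of $\cB$. Since $\cA\to\widetilde\cB$ is proper, the polar
divisor of a field that is not tame meets every fiber.

\begin{lemma}\label{tame}
Every $T$-invariant rational bivector field is tame. So is every rational Poisson
structure that generates the monodromy invariants.
\end{lemma}

\begin{proof}
In the first case the polar divisor is $T$-invariant. By Lemma \ref{dense}, it
misses the generic fiber. In particular, $\Pi_0$ is tame.

In the second case, let $\Pi$ be the structure, and let $F_j$ run over the members
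of its Lenard chains. The fields $\Pi_0\,dF_j$ are tangent to the fibers, and span
their tangent spaces at a generic point. Over a suitable small ball $U\subset\cB$
they are holomorphic, hence translation invariant on each fiber. After shrinking
$U$, their flows act transitively on every fiber over $U$. Each of these fields is
zero or equals $\Pi\,dF_{j-1}$, so it preserves $\Pi$. The polar divisor of $\Pi$ is
therefore a union of fibers over $U$, and it cannot meet all of them.
\end{proof}

\subsection{The cubic condition}

In this section we find the Hamiltonian fields of the monodromy invariants for all
tame bivector fields. The Jacobi identity is not needed here.

\begin{proposition}\label{rigid}
Let $\Pi$ be tame. At a generic point of $\cP_n$ there are a number $c$ and a
tangent vector $X$ such that, for every function $F$ of the monodromy invariants,
$$
\Pi\,dF=c\,\Pi_0\,dF+S(F)\,X .
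$$
\end{proposition}

\begin{proof}
Over a small ball $U$ around a generic point of $\cB$, choose a section of $\cA$
and a symplectic homology basis of the curves. Let $\omega_1,\dots,\omega_g$ be the
normalized holomorphic differentials, and let $\Omega$ be the period matrix. Then
$\cA|_U$ is the quotient of $U\times\C^g$ by the lattices $\Z^g+\Omega\Z^g$. Let
$\phi_1,\dots,\phi_g$ be the coordinates on $\C^g$. The field $\Pi$ lifts to a
holomorphic skew bracket on $U\times\C^g$, invariant under the lattice translations.

We shall use the following remark. Suppose that an entire function on $\C^g$ is
$\Z^g$-periodic, and changes by a constant under translation by each column of
$\Omega$. Its derivatives are then constant by Liouville's theorem. So the function
is affine, and by periodicity it is constant.

Let $F,G$ be functions on $U$. The bracket $\{F,G\}$ is holomorphic on the compact
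fibers, so it is a function on $U$. The bracket $\{F,\phi_j\}$ is $\Z^g$-periodic
and changes by $\{F,\Omega_{jl}\}$ under translation by the $l$th column of
$\Omega$. By the remark, $\{F,\phi_j\}$ is a function on $U$, and
$\{F,\Omega_{jl}\}=0$. By Propositions \ref{Bat} and \ref{key}(b) and by
(\ref{tangent}), a vector in $T_f\cB$ that annihilates $\Omega$ is a multiple of $S$.
Thus the skew form $\{F,G\}$ on $T_f^*\cB$ has rank at most one, and so it vanishes.

Now $v_i=\{\phi_i,\cdot\}$ are vector fields on $U$, and
\begin{equation}\label{vertical}
\Pi\,dF=-\sum_iv_i(F)\,\partial/\partial\phi_i .
\end{equation}
The bracket $\{\phi_i,\phi_j\}$ is $\Z^g$-periodic and changes by
$v_i(\Omega_{jl})-v_j(\Omega_{il})$ under translation by the $l$th column. By the
remark again,
$$
v_i(\Omega_{jl})=v_j(\Omega_{il})\qquad\text{for all } i,j,l .
$$
This says that the Gauss--Manin derivative of $\omega_j$ along $v_i$ equals that of
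$\omega_i$ along $v_j$. By Proposition \ref{Bat}, the map
$\omega_i\mapsto v_i \bmod S$ is a symmetrizer.

The same applies to $\Pi_0$ and gives vectors $v_i^0$. By (\ref{vertical}) they are
linearly independent, so their symmetrizer is nonzero. Proposition \ref{key}(b)
now gives $v_i=c\,v_i^0+\ell_iS$ for some numbers $c,\ell_i$. Substituting this in
(\ref{vertical}) proves the claim, with $X=-\sum\ell_i\,\partial/\partial\phi_i$.
\end{proof}

\subsection{The end of the proof}

Suppose that a rational Poisson structure $\Pi$ generates the monodromy invariants.
By Lemma \ref{tame} and Proposition \ref{rigid}, at a generic point each of its
Lenard chains satisfies
$$
\Pi_0\,dF_0=0,\qquad \Pi_0\,dF_{j+1}=c\,\Pi_0\,dF_j+S(F_j)\,X ,
$$
with the same vector $X$ for all chains. By induction, every $\Pi_0\,dF_j$ is a
multiple of $X$. But the chains contain $n+1$ independent functions and $\Pi_0$ has
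corank $2$, so these vectors span a space of dimension $n-1\ge4$. This
contradiction proves Theorem \ref{main}(ii).

\section{A calculation in the Jacobian ring}\label{calc}

In this chapter we prove Proposition \ref{key}. Over the set of regular $f$, the
spaces $R^1$ and $R^2$ form vector bundles, and both assertions of the proposition
are Zariski open conditions. So it suffices to verify them for one regular
polynomial.

\subsection{A symmetric curve}

Take
$$
f=1-u-k+\gamma^{-1}uk,\qquad \gamma=2 .
$$
The map $(t,k)\mapsto(u,k)$ is an unramified covering of tori, and in the
coordinates $(u,k)$ one sees at once that $f$ is regular. The space $J$ is spanned
by $f$, $u\partial_uf$ and $k\partial_kf$, computed in these coordinates. So it
imposes the relations
\begin{equation}\label{rel}
u\equiv k\equiv1,\qquad uk\equiv\gamma .
\end{equation}

All our spaces are graded by the exponent of $t$ modulo $n$. Define monomials $e_j$,
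$j\in\Z/n$, by
$$
e_j=t^j\quad(0\le j<n/2),\qquad e_j=t^j/k\quad(n/2\le j<n).
$$
In terms of exponents of $(u,k)$, the polygon $\Delta$ is the unit square, and the
coordinates of $e_j$ are the fractional parts of $j/n$ and $2j/n$. Call $j$
{\it interior} if $2j\ne0$ in $\Z/n$. The $e_j$ with interior $j$ form a basis of
$I$.

For interior $j$, the part of $\cL_2$ of degree $j$ has the basis
$e_j,\,ue_j,\,ke_j,\,uke_j$, and the part of $J\cL_1$ of degree $j$ is $e_jJ$. So
the part of $R^2$ of degree $j$ is one-dimensional, spanned by $e_j$. Since
$\dim R^2=g$, the other graded parts vanish. Thus $\mu_1$ is invertible, and we use
it to identify $R^2$ with $I$.

The monomial $e_ie_j/e_{i+j}$ is one of $1,u,k,uk$. Put $\kappa(i,j)=1$ in the last
case and $\kappa(i,j)=0$ otherwise. By (\ref{rel}), the operator $M_i=\mu_{e_i}$ on
$I$ is
\begin{equation}\label{mult}
M_ie_j=
\begin{cases}
\gamma^{\kappa(i,j)}e_{i+j}&\text{if } i+j \text{ is interior},\\
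0&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{Proof of part (a)}

Let $j$ be interior. The operator $M_jM_{-j}$ is diagonal. Its kernel is spanned by
$e_j$ for odd $n$, and by $e_j,e_{j+q}$ for even $n$. The coordinate projection onto
this kernel is a polynomial in $M_jM_{-j}$.

For even $n$ the monomial $ke_q$ also lies in $\cL_1$. For $0<j<q$ we have
$e_qe_j=e_{q+j}$, and for $q<j<n$ we have $e_qe_j=ue_{q+j}$. By (\ref{rel}), the
operator $M_q\,\mu_{ke_q}$ multiplies $e_j$ by $1$ in the first case and by $\gamma$
in the second. So it separates $e_j$ from $e_{j+q}$.

For both parities, then, our algebra contains the coordinate projection onto each
line $\C e_j$. Since $M_{i-j}$ takes $e_j$ to a nonzero multiple of $e_i$ for all
interior $i,j$, the algebra is ${\rm End}(I)$.

\subsection{Proof of part (b)}

Let $n=2q+1$ with $q\ge2$. The $e_i$, $i\in\Z/n$, form a basis of $R^1$. The
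operators $M_i$ are nonzero and have distinct degrees, so $d\mapsto\mu_d$ is
injective.

Represent the residues by integers in $[-q,q]$. Then $e_j=t^j$ for $j\ge0$, and
$e_j=t^juk$ for $j<0$. It follows that $\kappa(i,j)=1$ in exactly two cases:
\begin{itemize}
\item both $i$ and $j$ are negative, and $i+j\ge-q$;
\item exactly one of $i,j$ is negative, and $i+j\ge0$.
\end{itemize}

The homogeneous components of a symmetrizer are symmetrizers. So consider one of
degree $s$, say $\nu(e_i)=\nu_ie_{i+s}$ for $i\ne0$. By (\ref{mult}),
\begin{equation}\label{sym}
\nu_i\,\gamma^{\kappa(i+s,j)}=\nu_j\,\gamma^{\kappa(j+s,i)}
\qquad\text{whenever } i,\ j,\ i+j+s \text{ are nonzero in } \Z/n .
\end{equation}

If $s=0$, then $\nu_i=\nu_j$ unless $i+j=0$. Since $n\ge5$, all the $\nu_i$ are
equal. This gives a one-dimensional space.

Let $1\le s\le q$. Taking $i=-s$ in (\ref{sym}) gives
$\nu_j=\nu_{-s}\,\gamma^{-\kappa(j+s,-s)}$ for all $j\ne0$. Suppose that
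$\nu_{-s}\ne0$. Then (\ref{sym}) says that
$$
\epsilon(i,j)=\kappa(i+s,j)-\kappa(i+s,-s)
$$
is symmetric in $i,j$ whenever $i$, $j$ and $i+j+s$ are nonzero. We test this with
$i=q$, noting that $q+s$ is represented by $s-q-1<0$. For $s\ge2$ take $j=-1$:
\begin{align*}
\epsilon(q,-1)&=\kappa(s-q-1,-1)-\kappa(s-q-1,-s)=1,\\
\epsilon(-1,q)&=\kappa(s-1,q)-\kappa(s-1,-s)=0 .
\end{align*}
For $s=1$ take $j=1$:
\begin{align*}
\epsilon(q,1)&=\kappa(-q,1)-\kappa(-q,-1)=0,\\
\epsilon(1,q)&=\kappa(2,q)-\kappa(2,-1)=-1 .
\end{align*}
In both cases $0<i+j+s<n$, so we have a contradiction. Hence $\nu_{-s}=0$, and
$\nu=0$.

Finally, choose $c$ with $c^n=\gamma^3$. The substitution
$(t,k)\mapsto(c/t,\gamma/k)$ takes $u$ to $\gamma/u$. Followed by multiplication by
$(uk/\gamma)^m$ on $\cL_m$, it preserves $f$, $J$, $I$ and products, and it reverses
the grading. So there are no nonzero symmetrizers of the degrees $-q,\dots,-1$
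either. This proves Proposition \ref{key}, and with it all three theorems.

\section{Discussion}

Here are three questions that our arguments leave open.

\paragraph*{Closed polygons with an odd number of vertices.}
For odd $n$, the invariant tori in $\cC_n$ have exactly half the dimension of
$\cC_n$. Theorem \ref{main}(ii) concerns $\cP_n$ only. It does not decide whether
$\cC_n$ carries a rational $T$-invariant symplectic form for odd $n\ge7$.

\paragraph*{Integrals on closed polygons.}
The analog of Theorem \ref{complete} fails on $\cC_5$ and $\cC_6$, where $T$ is
periodic. We expect it to hold for $n\ge7$. The spectral curve of a closed polygon
has a triple point \cite{Sol}, so \S\ref{calc} does not apply to it.

\paragraph*{Higher pentagram maps.}
The maps studied in \cite{Izo} have Lax operators $A^{-1}B$, where $A$ and $B$ are
supported on arithmetic progressions with a common difference. For the classical
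map we used the difference $2$, and a second structure exists exactly when it
divides $n$. Is there a similar divisibility condition in general?

\end{document}
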